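\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Giant magnons and spiky strings in $AdS_4\times\mathbb{CP}^3$ with three divergent angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent All rigidly rotating strings in $\mathbb{R}\times\CP^3$ whose radii tend to constants at one end are determined in closed form, for any velocity other than that of light. Each is a soliton, or a bound state of solitons, on a circular string. If the circular string spans $\CP^3$ there is a single soliton, with exponential or algebraic tails, and three angular momenta can diverge. The conserved charges, the dispersion relation and the scattering of these solitons are calculated. The usual giant magnon and spiky string appear as limits.
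\end{abstract}

\maketitle

\section{Introduction}

Classical strings with large charges predict anomalous dimensions in the dual gauge theory \cite{GKP}, and the predictions are simplest when the energy diverges. The basic example is the giant magnon \cite{HM}. In the $\mathbb{R}\times\CP^1$ subspace of $AdS_4\times\CP^3$ \cite{GGY} it obeys
\begin{equation}
E-\frac J2=T\sin\frac{\Delta\phi}{2},\label{GM}
\end{equation}
where $E$ and $J$ are the divergent energy and angular momentum, $T=\sqrt{2\lambda}$ is the tension, and $\Delta\phi$ is the angle between the ends. The spiky string \cite{IK} has finite momentum and divergent $\Delta\phi$. In the same subspace it obeys
\begin{equation}
E-\frac T2\Delta\phi=T\bar\theta,\label{SS}
\end{equation}
where $\bar\theta$ is the height of the spike above the equator.

In $S^5$, magnons and spikes with three momenta were built from two solitons of equal speed \cite{KRT,DR}. In $\CP^3$, the solutions inherited from spheres \cite{GHO,ABR,AA} were followed by an elementary dyonic magnon \cite{AAO,HoM} and by multi-soliton formulas \cite{KP}. These magnons are excitations of a point-like string, and only one of their momenta diverges. Strings with several divergent momenta were proposed by Ryang \cite{Ryang} and by Giardino and Carri\'on \cite{GC}. The latter fixed two angles of $\CP^3$ and obtained candidates with three momenta, in four patterns of finite and divergent charges. Abbott and Aniceto \cite{AA} had noted that subspaces of this kind carry extra constraints, and we will see that the candidates of \cite{GC} violate them.

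In this work we solve the problem without fixing any angle. We prove that a rigid string whose radii converge at one end approaches the same circular string at both ends, and we find all such strings, including the degenerate ones. This gives giant magnons with three divergent momenta in any ratio for which no $J_a$ below vanishes, the corresponding spiky strings, and solitons with algebraic tails. One dispersion relation covers all of them and contains (\ref{GM}) and (\ref{SS}). We know of no earlier classification, or dispersion relation, for solitons on a general circular string in $\CP^3$.

The tools are classical. We adapt the polynomial treatment of the Neumann system \cite{Mumford} to the energy-dependent Schr\"odinger operator of \cite{JM}. We also use Baker--Akhiezer functions on singular rational curves \cite{Krichever}, which were applied to magnons in \cite{Vicedo}.

Section \ref{s1} describes circular and rigid strings. Section \ref{s2} contains the classification and the conserved charges, and section \ref{s3} works out particular cases. Section \ref{s4} treats scattering, and section \ref{s5} concludes.

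\section{The classical string\label{s1}}

At the centre of $AdS_4$ the metric reduces to
\begin{equation}
ds^2=4\pi T\left(-\tfrac14dt^2+|Dz|^2\right),\qquad D=d-z^\dagger dz,
\end{equation}
where $z$ is a unit vector of $\mathbb{C}^{n+1}$ defined up to a phase. We keep $n$ arbitrary and set $n=3$ in the examples. In conformal gauge with $t=2\tau$, the equations of motion and the Virasoro constraints are
\begin{equation}
(D_\tau^2-D_\sigma^2)z=\left(|D_\sigma z|^2-|D_\tau z|^2\right)z,\qquad |D_\tau z\pm D_\sigma z|=1.\label{eom}
\end{equation}
The energy, the angular momenta and the angles spanned by the string are
\begin{equation}
E=T\int d\sigma,\qquad J_a=2T\int d\sigma\,\im(\bar z_aD_\tau z_a),\qquad \Phi_a=\int d\arg z_a .
\end{equation}
The $J_a$ add up to zero, and the $\Phi_a$ are defined up to a common constant. The usual coordinates of $\CP^3$ are given by
\begin{align}
z_1&=\cos\xi\cos\tfrac{\theta_1}{2}\,e^{i(\psi+\phi_1)/2},&
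z_2&=\cos\xi\sin\tfrac{\theta_1}{2}\,e^{i(\psi-\phi_1)/2},\nonumber\\
z_3&=\sin\xi\cos\tfrac{\theta_2}{2}\,e^{i(\phi_2-\psi)/2},&
z_4&=\sin\xi\sin\tfrac{\theta_2}{2}\,e^{-i(\phi_2+\psi)/2},
\end{align}
so that $J_\psi=J_1+J_2$, $J_{\phi_1}=(J_1-J_2)/2$ and $J_{\phi_2}=(J_3-J_4)/2$.

The angles $\theta_i$ cannot be fixed freely. The metric contains the term $\cos^2\xi\sin^2\xi\,(d\psi+\frac12\cos\theta_1d\phi_1-\frac12\cos\theta_2d\phi_2)^2$, and so at $\theta_1=\theta_2=\pi/2$ the equation of $\theta_i$ is
\begin{equation}
\sin^22\xi\,\left(\partial_\tau\psi\,\partial_\tau\phi_i-\partial_\sigma\psi\,\partial_\sigma\phi_i\right)=0.
\end{equation}
In the notation of \cite{GC}, the first integrals of that paper turn the case $i=1$ into $\alpha^2\omega\omega_1\sin^2\xi\cos^4\xi=(\alpha^2-\beta^2)^2A_\psi A_1$. If $\xi$ varies, this requires $\omega\omega_1=0$. The candidates with three momenta have $\omega\omega_1\neq0$, and hence they are not solutions in $\CP^3$.

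The simplest solutions are the circular strings \cite{ART,CW},
\begin{equation}
z^0_a=r_ae^{i(w_a\tau+m_a\sigma)},\qquad \sum r_a^2=1,\qquad\sum r_a^2w_a=\sum r_a^2m_a=0,\label{circ}
\end{equation}
where the last two conditions fix the overall phase. We call a component occupied if $r_a\neq0$. Equations (\ref{eom}) require
\begin{equation}
w_a^2-m_a^2=\mu,\qquad \sum r_a^2(w_a^2+m_a^2)=1,\qquad\sum r_a^2w_am_a=0,\label{circ2}
\end{equation}
with the same $\mu$ for all occupied components. Components with equal $(w_a,m_a)$ can be merged by a rotation, and we denote by $d$ the number of occupied components that remain. For $\mu\ne0$ we define
\begin{equation}
k_a=w_a+m_a,\qquad \Lambda(p)=\sum_a\frac{r_a^2k_a}{k_a-p}.
\end{equation}
Then $w_a-m_a=\mu/k_a$, and the conditions above give
\begin{equation}
\sum r_a^2k_a=\sum \frac{r_a^2}{k_a}=0,\qquad \sum r_a^2k_a^2=\mu^2\sum\frac{r_a^2}{k_a^2}=1.\label{sumrules}
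\end{equation}

We now consider rigid strings. Their radii depend only on $\sigma-v\tau$, and each phase is a function of $\sigma-v\tau$ plus a multiple of $\tau$. For $|v|\neq1$ this means
\begin{equation}
z=e^{i\Omega s}Z(x),\qquad x=g(\sigma-v\tau),\qquad s=g(\tau-v\sigma),\qquad g=|1-v^2|^{-1/2},
\end{equation}
with $\Omega=\operatorname{diag}(\omega_a)$ real. The wave operator keeps its form in $(s,x)$ up to a sign. We choose the phase of $Z$ so that $Z^\dagger Z'=0$, where a prime is $d/dx$, and obtain
\begin{equation}
Z''=q(\Omega,x)Z,\qquad q(u,x)=V-(u-h)^2,\label{ode}
\end{equation}
\begin{equation}
h=Z^\dagger\Omega Z,\qquad V=|(\Omega-h)Z|^2-|Z'|^2 .
\end{equation}
The reduction of \cite{ABR} is the special case $h=0$. Equation (\ref{ode}) preserves the conditions $|Z|=1$ and $Z^\dagger Z'=0$, and it has the integrals
\begin{equation}
H=|Z'|^2+|(\Omega-h)Z|^2,\qquad C_a=\im(\bar Z_aZ_a').
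\end{equation}
Its solutions are therefore analytic on the whole line, with bounded derivatives. The Virasoro constraints become $g^2(1\mp v)^2\left(H\pm2\sum\omega_aC_a\right)=1$.

Further integrals come from the rational functions
\begin{equation}
A(u,x)=\sum_a\frac{|Z_a|^2}{u-\omega_a},\qquad B(u,x)=u-h+\sum_a\frac{|Z_a'|^2}{u-\omega_a}.
\end{equation}
Using $q(\omega)=q(u)+(u-\omega)(u+\omega-2h)$ in (\ref{ode}), we find
\begin{equation}
A''=2B+2qA,\qquad B'=qA'.\label{lin}
\end{equation}
Consequently
\begin{equation}
W(u)=AB-\tfrac14A'^2=1+\frac{H}{u^2}+\dots\label{W}
\end{equation}
does not depend on $x$.

\section{The divergent energy solutions\label{s2}}

\subsection{The moving zeros}

We call a rigid string \emph{solitary} if its radii $|z_a|$ converge as $x\to-\infty$ and it is not a rotated circular string. For such a string $h$ and $V=2|(\Omega-h)Z|^2-H$ also converge. Adding a constant to $\Omega$ only changes the overall phase, so we take $h\to0$. We write $V\to\nu^2$, where for the moment $\nu^2$ may have either sign. All derivatives of $Z$ are bounded, so $A'$ and $A''$ tend to zero. Then (\ref{lin}) gives
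\begin{equation}
A\to A_0(u),\qquad B\to(u^2-\nu^2)A_0,\qquad W=(u^2-\nu^2)A_0^2.\label{W0}
\end{equation}
The residues of $A$ and $B$ are non-negative. Hence the poles of $A_0$ obey $\omega^2\geq\nu^2$. Also, the zeros of $A$ are real, and $A$ is strictly decreasing in $u$ between its poles.

Let $U=A\prod(u-\omega)$, where the product runs over the distinct eigenvalues of $\Omega$, and let $U_0$ be its limit. This is a monic polynomial with real roots. At a root $\gamma$, equations (\ref{W}) and (\ref{W0}) give
\begin{equation}
(\gamma^2-\nu^2)\,U_0(\gamma)^2=-\tfrac14U'(\gamma)^2\leq0 .
\end{equation}
The roots are continuous in $x$. Thus each root is constant or stays in $[-\nu,\nu]$, and all are constant if $\nu^2\le0$.

Suppose that all the roots are constant. Then $h$ and $V$ are constant, and the projection of $Z$ on each eigenspace of $\Omega$ solves an equation with constant coefficients and has constant norm. It is a sum of at most two orthogonal plane waves, so the string is circular. A solitary string therefore has $\nu^2>0$, and we take $\nu>0$. Cancelling the factors that do not depend on $x$, we get
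\begin{equation}
A=A_0(u)\,\frac{P(u,x)}{P_0(u)},\label{AP}
\end{equation}
where $P$ is monic of degree $N\geq1$, its roots lie in $[-\nu,\nu]$, and $P_0$ is its limit at $x=-\infty$. Eliminating $B$ from (\ref{W}) gives
\begin{equation}
\tfrac12PP''-\tfrac14P'^2-qP^2=(u^2-\nu^2)P_0^2 .\label{P}
\end{equation}

No value of $u$ is a root of $P$ for all $x$. By analyticity, $P$ shares a root with $(u^2-\nu^2)P_0$ only at isolated values of $x$. Away from these values its roots are simple, because $A$ is strictly decreasing. We choose the origin of $x$ at such a point, so that:
\begin{itemize}
\item[(a)] $P_0=\prod_j(u-\epsilon_j)$ with $\epsilon_j\in[-\nu,\nu]$, and $P(u,0)=\prod_j(u-\gamma_j)$ with distinct $\gamma_j\in(-\nu,\nu)$, none equal to an $\epsilon_i$;
\item[(b)] $A_0P(u,0)/P_0$ has only simple poles, with positive residues.
\end{itemize}

By (b), a simple root of $P_0$ is either a zero of $A_0$ or a pole of $A$ that $A_0$ does not have. We call it a \emph{dark} soliton in the first case and a \emph{bright} soliton in the second. Since $A_0$ is strictly decreasing on $(-\nu,\nu)$, there is at most one dark soliton. A multiple root can only be double, and it counts as one soliton of each kind. A double root at $\pm\nu$ is excluded, because its residue in (b) would be negative.

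\subsection{Integration}

We introduce a variable $\zeta$ by
\begin{equation}
u=\tfrac12(\zeta+\hat\zeta),\qquad\kappa=\tfrac12(\zeta-\hat\zeta),\qquad\hat\zeta=\nu^2/\zeta,
\end{equation}
so that $\kappa^2=u^2-\nu^2$. The circle $|\zeta|=\nu$ covers the interval $[-\nu,\nu]$. We write $\epsilon_j=\nu\cos\vartheta_j$ and $\beta_j=\nu e^{i\vartheta_j}$, with $0\le\vartheta_j\le\pi$.

Consider the function
\begin{equation}
\chi(\zeta)=\frac{\frac12P'(u,0)+i\kappa P_0(u)}{P(u,0)}.\label{chi}
\end{equation}
By (\ref{P}), the product of its numerators at $\zeta$ and $\hat\zeta$ vanishes at $u=\gamma_j$, while their difference does not. So $\chi$ has a simple pole at exactly one point $\eta_j$ over each $\gamma_j$, and we put $F_0=\prod(\zeta-\eta_j)$.

Let $y_1$ and $y_2$ solve $y''=q(u,x)y$ with $(y,y')=(1,0)$ and $(0,1)$ at $x=0$. They are entire in $u$. Define $\Psi=y_1+\chi y_2$. For $u\notin[-\nu,\nu]$, substitution and (\ref{P}) show that
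\begin{equation}
\Psi(\zeta,x)=\sqrt{\frac{P(u,x)}{P(u,0)}}\,\exp\left(i\kappa\int_0^x\frac{P_0}{P}\,dx\right).\label{Psi}
\end{equation}
Thus $F=F_0\Psi e^{-i\kappa x}$ is holomorphic for $\zeta\neq0$, has a finite nonzero limit at $\zeta=0$, and behaves as $\zeta^N$ times a phase at infinity. It is therefore a polynomial of degree $N$ in $\zeta$. Moreover $\Psi(\zeta)\Psi(\hat\zeta)=P(u,x)/P(u,0)$. So the zeros $\eta_j(x)$ of $F$ lie on the circle, and $P=\prod(u-\re\eta_j(x))$. In particular, the coefficients of $F$ are bounded.

Since $\Psi(\zeta)-\Psi(\hat\zeta)=2i\kappa P_0\,y_2/P(u,0)$, we have
\begin{equation}
e^{i\kappa x}\frac{F(\zeta,x)}{F_0(\zeta)}-e^{-i\kappa x}\frac{F(\hat\zeta,x)}{F_0(\hat\zeta)}\equiv0\pmod{\kappa P_0}.\label{L}
\end{equation}
At a non-real $\beta_j$ this says that the left side vanishes with the multiplicity of $\epsilon_j$. At $\beta_j=\pm\nu$ it says that $\partial_\zeta(e^{i\kappa x}F/F_0)=0$. These are $N$ linear equations for the coefficients of $F$, and they involve only exponentials and powers of $x$.

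They determine $F$ up to a factor. If $\tilde F$ is another solution of degree at most $N$, then $F(\zeta)\tilde F(\hat\zeta)-F(\hat\zeta)\tilde F(\zeta)$ is divisible by $\kappa P_0$. It is also $\kappa$ times a polynomial in $u$ of degree less than $N$, so it vanishes. Hence $\tilde F/F$ is invariant under $\zeta\to\hat\zeta$. Except at isolated $x$, the roots of $P$ are simple and differ from $\pm\nu$, so $F$ does not vanish at both $\zeta$ and $\hat\zeta$. Then $\tilde F/F$ has no poles and is constant.

Equation (\ref{L}) also controls the two ends. To the required order at a non-real $\beta_j$, it expresses $F$ as $e^{-2i\kappa x}$ times a bounded function, and $\im\kappa(\beta_j)=\nu\sin\vartheta_j>0$. So $F(\beta_j)\to0$ as $x\to-\infty$, together with $\partial_\zeta F(\beta_j)$ if the root is double. The same happens at $\bar\beta_j$ as $x\to+\infty$. At $\beta_j=\pm\nu$ the condition gives $F(\beta_j)=O(1/x)$. With a suitable ordering at each end,
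\begin{equation}
\eta_j(x)\to\beta_j\quad(x\to-\infty),\qquad\eta_j(x)\to\bar\beta_j\quad(x\to+\infty).\label{ends}
\end{equation}
Thus $P\to P_0$ at both ends, and $P'\to0$ because $P''$ is bounded.

It remains to recover $Z$. Its projection $Z_\omega$ on an eigenspace solves $y''=q(\omega,x)y$, and by (\ref{AP}) $|Z_\omega|^2$ is a constant multiple of $P(\omega,x)$. If $Z_\omega\not\equiv0$ there are two possibilities.
\begin{itemize}
\item If $\omega^2>\nu^2$, then $\zeta$ is real and $Z_\omega=\mathbf a\Psi+\mathbf b\bar\Psi$ with constant vectors $\mathbf a,\mathbf b$. Here $|\Psi|^2\propto P$ and the phase of $\Psi$ is strictly monotonic, so $\mathbf a^\dagger\mathbf b=0$.
\item Otherwise $\kappa P_0=0$ at $u=\omega$, so $\Psi$ is real and $\Psi^2\propto P$. Write $Z_\omega=\mathbf a\Psi+\mathbf b y_2$. The functions $\Psi^2$, $\Psi y_2$ and $y_2^2$ are linearly independent, so $\mathbf b=0$.
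\end{itemize}
After a constant rotation that commutes with $\Omega$, each component is therefore zero or
\begin{equation}
Z_a(x)=Z_a(0)\,e^{i\kappa(\zeta_a)x}\,\frac{F(\zeta_a,x)}{F_0(\zeta_a)}.\label{Z}
\end{equation}

Each bright soliton has its own component, with $\zeta_a=\beta_j$, which vanishes at both ends. The other components have real $\zeta_a=\omega_a+\kappa_a$. Calling their limiting radii $r_a$, we have
\begin{equation}
|Z_a|^2=r_a^2\,\frac{P(\omega_a,x)}{P_0(\omega_a)},\qquad C_a=r_a^2\kappa_a .\label{radii}
\end{equation}
By (\ref{ends}), both ends approach, up to phases, the circular string with
\begin{equation}
w_a=g(\omega_a-v\kappa_a),\qquad m_a=g(\kappa_a-v\omega_a),\qquad\mu=\nu^2\sgn(1-v^2).\label{wm}
\end{equation}
Note that $k_a=g(1-v)\zeta_a$. Accordingly, we label the solitons by
\begin{equation}
p_j=g(1-v)\beta_j,\qquad |p_j|^2=\mu\,\frac{1-v}{1+v}.
\end{equation}

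\subsection{Existence}

Conversely, take a circular string with $\mu\neq0$ and a velocity with $\sgn(1-v^2)=\sgn\mu$. Then (\ref{wm}) defines $\omega_a$, $\kappa_a$ and $\nu$, and we set $A_0=\sum r_a^2/(u-\omega_a)$. Take polynomials $P_0$ and $P(u,0)$ obeying (a) and (b), with at most $n+1-d$ bright solitons. Assign to each bright soliton an unoccupied component with frequency $\epsilon_j$.

Choose one point $\eta_j$ over each $\gamma_j$. Let $P_1$ be the real polynomial of degree less than $N$ with $P_1(\gamma_j)=2i\kappa(\eta_j)P_0(\gamma_j)$, and use it in place of $P'(u,0)$ in (\ref{chi}). Fix $|Z_a(0)|^2$ by (\ref{radii}) for the occupied components and by the residues in (b) for the bright ones. Finally, put $Z_a'(0)=\chi(\zeta_a)Z_a(0)$.

At $x=0$, comparing residues gives $A=A_0P/P_0$, $A'=A_0P_1/P_0$, and the currents $C_a$ of the circular string. The first two relations at large $u$, together with $\sum C_a=0$, show that $|Z|=1$ and $Z^\dagger Z'=0$.

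The function $Q=(P_1^2/4+\kappa^2P_0^2)/P$ is a polynomial in $u$, and $A_0Q/P_0$ has the same poles and residues as $B$. Its product with $A$ is $\kappa^2A_0^2+A'^2/4=1+O(u^{-2})$, so its polynomial part is $u-h$. Hence $B=A_0Q/P_0$ and $W=\kappa^2A_0^2$. The integrals $H$ and $C_a$ are then those of the circular string, and the Virasoro constraints hold.

Now evolve these data with (\ref{ode}). Multiplied by $P_0/A_0$, the functions $(A,A',B)$ solve the linear system (\ref{lin}) with the polynomial initial values $(P,P_1,Q)$. So $AP_0/A_0$ is entire in $u$ as well as rational, and it remains a monic polynomial $P(u,x)$ of degree $N$. Its roots are real, and by (\ref{P}) they lie in $[-\nu,\nu]$. The previous subsection used nothing else, so (\ref{ends}) holds and the string is solitary.

Condition (b) is easy to meet. Place each $\gamma_j$ near $\epsilon_j$ on the side that makes the residue positive, and one on each side of a double root. This works for any distinct bright values in $(-\nu,\nu)$, provided that a bright value at the zero of $A_0$ is accompanied by the dark soliton. A bright soliton at $\pm\nu$ is possible exactly when $0<\pm A_0(\pm\nu)<\infty$. We have proved the following.

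\begin{theorem}
A solitary string in $\mathbb{R}\times\CP^n$ with velocity $v$, $|v|\ne1$, approaches the same circular string at both ends, up to phases, and $\mu(1-v^2)>0$. Up to a rotation, it is given by (\ref{Z}), where $F$ solves the linear system (\ref{L}) with data obeying {\rm(a)} and {\rm(b)}. It contains at most one dark soliton and at most $n+1-d$ bright ones. Conversely, all such data define a solitary string. In particular, if $d=n+1$ the string is a single dark soliton.
\end{theorem}

The sign of $\mu$ thus separates the two kinds of solution. Circular strings with $\mu>0$ carry only giant magnons, meaning $|v|<1$. Those with $\mu<0$ carry only spiky strings, meaning $|v|>1$. Those with $\mu=0$ carry neither.

\subsection{Conserved charges}

For a piece of the string of length $L\to\infty$ in $\sigma$, we write
\begin{equation}
E=TL,\qquad J_a=2Tr_a^2w_aL+\Delta J_a,\qquad\Phi_a=m_aL+\Delta\Phi_a .
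\end{equation}
Since $D_\tau=g(D_s-vD_x)$ and $C_a$ is constant,
\begin{equation}
\Delta J_a=2T\int\left[(\omega_a-h)|Z_a|^2-r_a^2\omega_a\right]dx.\label{DJ}
\end{equation}

To evaluate this, take $\zeta$ real with $u^2>\nu^2$. The function $y=e^{i\kappa x}F/\prod(\zeta-\beta_j)$ solves $y''=qy$ and has the form $\sqrt{P/P_0}\,e^{i(\kappa x+\delta)}$. Differentiating the equation in $u$ gives $(\bar y\,\partial_uy'-\bar y'\partial_uy)'=-2(u-h)|y|^2$. As $\kappa\partial_u=\zeta\partial_\zeta$, its real part reads
\begin{equation}
(u-h)\frac{P}{P_0}-u=\left[\zeta\partial_\zeta\delta-\frac{P}{4P_0}\,\partial_u\frac{P'}{P}\right]' .
\end{equation}
The second term in the bracket vanishes at both ends. By (\ref{ends}), $\delta$ changes by $-2\sum\arg(\zeta-\beta_j)$, up to terms that do not affect $\partial_\zeta\delta$. Using $|\zeta-\beta_j|^2=2\zeta(u-\epsilon_j)$, we get
\begin{equation}
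\int\left[(u-h)P-uP_0\right]dx=-P_0(u)\sum_j\frac{\im\beta_j}{u-\epsilon_j}.
\end{equation}
Both sides are polynomials in $u$, so this holds for all $u$. We insert it in (\ref{DJ}) and use $\im\Lambda(p_j)=-\frac12A_0(\epsilon_j)\im\beta_j$. The occupied components have
\begin{equation}
\Delta J_a=-4Tr_a^2\sum_j\im\frac{k_a}{k_a-p_j},\qquad\Delta\Phi_a=-2\sum_j\arg(k_a-p_j),\label{charges}
\end{equation}
and the component of a bright soliton has the momentum
\begin{equation}
Q_j=4T\im\Lambda(p_j).\label{Qj}
\end{equation}
For a dark soliton (\ref{Qj}) vanishes. The angles in (\ref{charges}) hold up to a common constant and up to whole turns. These turns can be read from (\ref{Z}), and from now on we leave them out of $\Phi_a$.

By (\ref{circ2}), the divergences cancel in the combinations
\begin{equation}
\mathcal E=E-\frac12\sum w_aJ_a-T\sum r_a^2m_a\Phi_a,\qquad
\mathcal P=\frac12\sum m_aJ_a+T\sum r_a^2w_a\Phi_a,
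\end{equation}
where the sums run over the occupied components. Equations (\ref{charges}) give the dispersion relation
\begin{align}
\mathcal E&=2T\sum_{j,a}r_a^2\,\im\left[\frac{w_ak_a}{k_a-p_j}+m_a\log(k_a-p_j)\right],\nonumber\\
\mathcal P&=-2T\sum_{j,a}r_a^2\,\im\left[\frac{m_ak_a}{k_a-p_j}+w_a\log(k_a-p_j)\right].\label{DR}
\end{align}

The quantities $\mathcal E$ and $\mathcal P$ are the energy and momentum of the solitons. To see this, let $w(p)=(p+\mu/p)/2$ and $m(p)=(p-\mu/p)/2$. Differentiating (\ref{DR}) for one soliton, and using (\ref{sumrules}), we find
\begin{equation}
d\mathcal E=2T\im\left[w(p)\,d\Lambda\right],\qquad d\mathcal P=-2T\im\left[m(p)\,d\Lambda\right].
\end{equation}
The number $w(p)+v\,m(p)=g(1-v^2)\epsilon$ is real. Hence $\partial\mathcal E/\partial\mathcal P=v$ at fixed charge (\ref{Qj}), as Hamilton's equation requires.

\section{Particular Cases\label{s3}}

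For $N=1$ we have $F\propto\zeta-\eta(x)$. If $0<\vartheta<\pi$, equation (\ref{L}) says that $(\beta-\eta)/(\bar\beta-\eta)$ is proportional to $e^X$, where $X=2\nu x\sin\vartheta$. For $\eta$ on the circle, this ratio is $e^{i\vartheta}$ times a real number. Shifting $x$, we set it equal to $-\varsigma e^{X+i\vartheta}$ with $\varsigma=\pm1$, and obtain
\begin{equation}
z_a=\frac{z_a^0}{|1+\varsigma e^{X+i\vartheta}|}\left(1+\varsigma e^{X+i\vartheta}\,\frac{k_a-\bar p}{k_a-p}\right).\label{one}
\end{equation}
The radii are
\begin{equation}
|z_a|^2=r_a^2\left[1-\frac{\varsigma\nu\sin^2\vartheta}{(\omega_a-\epsilon)(\cosh X+\varsigma\cos\vartheta)}\right].\label{oner}
\end{equation}
A dark soliton has $A_0(\epsilon)=0$, and both signs of $\varsigma$ occur. A bright soliton has $\varsigma A_0(\epsilon)<0$ and the extra component
\begin{equation}
z_b=\sqrt{-2\varsigma\nu A_0(\epsilon)}\;\frac{\sin\vartheta\;e^{X/2+i\epsilon s}}{|1+\varsigma e^{X+i\vartheta}|}.
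\end{equation}

If $\beta=\pm\nu$, equation (\ref{L}) gives $1/(\beta-\eta)=1/(2\beta)-ix$ after a shift of $x$. The tails are then algebraic:
\begin{equation}
z_a=\frac{z_a^0}{\sqrt{1+4\nu^2x^2}}\left(\frac{k_a+p}{k_a-p}-2i\beta x\right),\qquad
z_b=e^{i\beta s}\sqrt{\frac{2\beta A_0(\beta)}{1+4\nu^2x^2}},\label{alg}
\end{equation}
with $z_b=0$ in the dark case.

\subsection{Finite Deficit Angles or Finite Momenta}

If the deficit angles are finite, all $m_a$ vanish, and (\ref{circ2}) gives $\mu=1$. If the momenta are finite, all $w_a$ vanish and $\mu=-1$. In both cases $d=2$, $k_\pm=\pm1$, $r_\pm^2=1/2$ and $\Lambda=1/(1-p^2)$. In particular, finite deficit angles allow only one independent divergent momentum.

Let $J=J_+-J_-$ and $\delta_j=\arg[(1+p_j)/(1-p_j)]$. Then $\Delta\Phi_+-\Delta\Phi_-=2\sum\delta_j$ up to whole turns, and
\begin{equation}
\left(2T\im\frac{p_j}{1-p_j^2}\right)^2=\frac{Q_j^2}{4}+T^2\sin^2\delta_j .
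\end{equation}
For $\mu=1$, equations (\ref{charges}) give
\begin{equation}
E-\frac J2=\sum_j\sqrt{\frac{Q_j^2}{4}+T^2\sin^2\delta_j}.
\end{equation}
This is the known relation for dyonic magnons \cite{AAO,HoM}, and it checks our normalization. For $\mu=-1$ they give the counterpart under $\tau\leftrightarrow\sigma$,
\begin{equation}
E-\frac T2(\Phi_+-\Phi_-)=-T\sum_j\delta_j,\qquad\frac{|J|}{2}=\sum_j\sqrt{\frac{Q_j^2}{4}+T^2\sin^2\delta_j}.
\end{equation}
With two bright solitons, this is a spiky string with three finite momenta. Algebraic tails do not occur in either case, because $A_0=u/(u^2-\omega_+^2)$ has the wrong sign at $\pm\nu$.

\subsection{Finite $J_{\phi_i}$ and Divergent $J_\psi$, and the Reverse}

Take the circular string
\begin{equation}
\xi=\frac\pi4,\qquad\theta_i=\frac\pi2,\qquad\psi=2\tau\cos\alpha,\qquad\phi_1=\phi_2=2\sigma\sin\alpha,
\end{equation}
with $0<\alpha<\pi/2$ and $\alpha\neq\pi/4$. It has $d=4$, $r_a^2=1/4$, $\mu=\cos2\alpha$, and
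\begin{equation}
k_1=-k_4=\cos\alpha+\sin\alpha,\qquad k_2=-k_3=\cos\alpha-\sin\alpha .
\end{equation}
Here $A_0$ is odd, so the dark soliton has $\epsilon=0$ and $p=iy$ with $y$ real. It exists for every velocity with $\mu(1-v^2)>0$. By (\ref{oner}), the $\theta_i$ depend on $x$ whenever $v\neq0$, so the moving solitons leave the subspace used in \cite{GC}.

Let $\tan a_i=y/k_i$ for $i=1,2$. Equations (\ref{charges}) give $\Delta J_i=-\frac T2\sin2a_i$ and $\Delta\Phi_i=2a_i$, with opposite values for $z_4$ and $z_3$. The angle $\psi$ changes by $\Delta\psi=2(a_1+a_2)$, and the finite part of the winding of each $\phi_i$ is $\Delta\phi=2(a_1-a_2)$. Since $k_1\tan a_1=k_2\tan a_2$, we find
\begin{equation}
\sin\frac{\Delta\phi}{2}=-\tan\alpha\,\sin\frac{\Delta\psi}{2},\qquad J_{\phi_1}=J_{\phi_2}=\frac T4\tan\alpha\,\sin\Delta\psi,
\end{equation}
and $E\cos\alpha-J_\psi=T\sin\frac{\Delta\psi}{2}\cos\frac{\Delta\phi}{2}$. For $\alpha<\pi/4$ the solution is a giant magnon with
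\begin{equation}
E\cos\alpha-J_\psi=T\sin\frac{\Delta\psi}{2}\,\sqrt{1-\tan^2\alpha\,\sin^2\frac{\Delta\psi}{2}},\label{mixed}
\end{equation}
which becomes (\ref{GM}) as $\alpha\to0$. For $\alpha>\pi/4$ it is a spiky string, which tends to the usual one as $\alpha\to\pi/2$.

The exchange $z_2\leftrightarrow z_3$ interchanges $J_\psi$ with $J_{\phi_1}+J_{\phi_2}$, and $\Delta\psi$ with $\Delta\phi$. It gives the case of finite $J_\psi$ and divergent $J_{\phi_i}$. Thus both mixed patterns considered in \cite{GC} are realized by true solutions, with the relations above.

\subsection{Three Divergent Momenta}

We first show that the momenta can diverge in any ratio. Let $j_1,\dots,j_4$ be nonzero numbers with $\sum j_a=0$. For $\mu>0$, put
\begin{equation}
w_a=\sqrt\mu\,\sgn(j_a)\cosh\alpha_a,\qquad m_a=\sqrt\mu\,\sgn(j_a)\sinh\alpha_a,\qquad r_a^2\propto\frac{j_a}{w_a}.
\end{equation}
The normalizations in (\ref{circ}) and (\ref{circ2}) fix the scale of $r_a$ and the value of $\mu$. The remaining conditions are
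\begin{equation}
\sum j_a\tanh\alpha_a=0,\qquad\sum|j_a|\sinh\alpha_a=0 .
\end{equation}
They have independent differentials at $\alpha_a=0$, so they define a surface through that point. Its tangent plane is given by $\sum j_a\alpha_a=0$ separately for the positive and for the negative $j_a$. This plane lies in none of the hyperplanes $\sgn(j_a)\alpha_a=\sgn(j_b)\alpha_b$. Hence at generic nearby points of the surface the $m_a$ are distinct. These circular strings have $d=4$ and $J_a\propto j_a$, and all their angles $\Phi_a-\Phi_b$ diverge. Exchanging $w_a$ and $m_a$ gives circular strings with $\mu<0$.

By the theorem, a solitary string on any circular string with $d=4$ is a single dark soliton. It exists when $A_0(-\nu)\geq0\geq A_0(\nu)$. Since $A_0(\pm\nu)=-2\sum r_a^2\zeta_a/(\zeta_a\mp\nu)^2$, this condition is
\begin{equation}
\sum_a\frac{r_a^2k_a}{(k_a-\rho)^2}\;\geq\;0\;\geq\;\sum_a\frac{r_a^2k_a}{(k_a+\rho)^2},\qquad\rho=\sqrt{\mu\,\frac{1-v}{1+v}},\label{exist}
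\end{equation}
where infinite values are allowed. Up to symmetries, there are exactly two solitary strings, given by (\ref{one}), if both inequalities are strict. There is exactly one, given by (\ref{alg}), if one of them is an equality. There is none if (\ref{exist}) fails.

By (\ref{sumrules}), the two sums behave as $\pm2/\rho^3$ for large $\rho$ and as $\pm2\rho/\mu^2$ for small $\rho$. So every circular string with $\mu\neq0$ carries dark solitons for all allowed velocities close enough to $\pm1$. This gives the giant magnons and spiky strings with three divergent momenta. Their dispersion relation is (\ref{DR}), with a single $p$ on the curve $\im\Lambda(p)=0$.

Equality in (\ref{exist}) does occur. Take $v=0$, $\mu=\nu^2=8/37$ and
\begin{equation}
w=\tfrac\nu4\,(9,9,-5,-5),\qquad m=\tfrac\nu4\,(\sqrt{65},-\sqrt{65},3,-3),\qquad r^2=\tfrac1{28}\,(5,5,9,9).
\end{equation}
Then (\ref{circ}) and (\ref{circ2}) hold, and $A_0=(u-\nu)/[(u-\frac94\nu)(u+\frac54\nu)]$. This string carries the algebraic soliton (\ref{alg}), for which all $\Delta J_a$ vanish.

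\section{Scattering\label{s4}}

Dark solitons of different velocities can be superposed. The method is a dressing transformation, for which general determinant formulas were given in \cite{KP}. We use a form adapted to circular strings and verify it directly.

In this section $z$ is a row vector and $\partial_\pm=\partial_\tau\pm\partial_\sigma$. Choose $p_1,\dots,p_N$ with $\im m(p_j)>0$, such that the values $\Lambda(p_j)$ are real and distinct, and choose real numbers $\ell_j\neq0$. Let $f$ be the row with entries $f_j=e^{i[w(p_j)\tau+m(p_j)\sigma]}$, and define
\begin{equation}
z=z^0-fM^{-1}K,\qquad M_{ij}=\frac{p_j\bar f_if_j}{p_j-\bar p_i}+i\ell_j\delta_{ij},\qquad K_{ja}=\frac{k_a\bar f_jz_a^0}{k_a-\bar p_j}.\label{multi}
\end{equation}
With $\Gamma=\operatorname{diag}\Lambda(p_j)$, differentiation and (\ref{sumrules}) give
\begin{gather}
\partial_+M=f^\dagger\partial_+f,\qquad\partial_-M=(\partial_-f^\dagger)f,\qquad
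\partial_+K=f^\dagger\partial_+z^0,\qquad\partial_-K=(\partial_-f^\dagger)z^0,\label{id1}\\
M+M^\dagger=f^\dagger f,\qquad KK^\dagger=M\Gamma+\Gamma M^\dagger,\label{id2}\\
Kz^{0\dagger}=\Gamma f^\dagger,\qquad K\partial_+z^{0\dagger}=\Gamma\partial_+f^\dagger,\qquad K\partial_-z^{0\dagger}=(\Gamma-1)\partial_-f^\dagger.\label{id3}
\end{gather}

The matrix $M$ is everywhere invertible. If $M\mathbf a=0$, then (\ref{id2}) gives in turn $f\mathbf a=0$, $M^\dagger\mathbf a=0$, $K^\dagger\mathbf a=0$ and $M\Gamma\mathbf a=0$. A nonzero kernel would thus be invariant under $\Gamma$ and contain a basis vector. This contradicts $f\mathbf a=0$, because no $f_j$ vanishes.

Put $Y_\pm=\partial_\pm z^0-(\partial_\pm f)M^{-1}K$, $c=1-fM^{-1}f^\dagger$ and $b=fM^{-1}\partial_-f^\dagger$. From (\ref{id1}) and (\ref{id2}) we get $|c|=1$ and
\begin{gather}
\partial_+z=cY_+,\qquad\partial_-z=Y_--bz,\qquad\partial_-c=(\bar b-b)c,\nonumber\\
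\partial_-Y_+=-\left[\mu+(\partial_+f)M^{-1}\partial_-f^\dagger\right]z .
\end{gather}
Expanding the scalar products with (\ref{id2}) and (\ref{id3}), we get
\begin{equation}
|z|=|Y_+|=1,\qquad Y_+z^\dagger=0,\qquad Y_-z^\dagger=\bar b,\qquad|Y_-|^2=1+|b|^2 .
\end{equation}
Hence $D_+=\partial_+$ and $D_-=\partial_--(\bar b-b)$. The vectors $D_+z=cY_+$ and $D_-z=Y_--\bar bz$ have unit norm, and $D_-D_+z=c\,\partial_-Y_+$ is proportional to $z$. These statements are equivalent to (\ref{eom}). For $N=1$ the solution is (\ref{one}), up to phases and a translation.

Expanding in principal minors, which are Cauchy determinants, gives
\begin{equation}
\det M=\sum_I\,\prod_{j\notin I}i\ell_j\,\prod_{j\in I}\frac{p_j|f_j|^2}{p_j-\bar p_j}\prod_{i<j\in I}\left|\frac{p_i-p_j}{p_i-\bar p_j}\right|^2,
\end{equation}
where $I$ runs over the subsets of $\{1,\dots,N\}$. The product $(z_a/z_a^0)\det M$ is the same sum, with an extra phase $\bar p_j(k_a-p_j)/[p_j(k_a-\bar p_j)]$ for each $j\in I$.

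Suppose that the velocities $v_j=-\im w(p_j)/\im m(p_j)$ are finite and distinct. Along the path of soliton $i$, every other $|f_j|$ tends to $0$ or $\infty$ at early and late times. Two terms then dominate each sum, and they reproduce (\ref{one}) with a displaced centre. Each soliton therefore keeps its shape. When it overtakes soliton $j$ it is displaced by
\begin{equation}
\Delta\sigma_i=\frac{1}{\im m(p_i)}\,\ln\left|\frac{p_i-\bar p_j}{p_i-p_j}\right|,
\end{equation}
and by the opposite amount when it is overtaken. These displacements add, so the scattering factorizes.

\section{Conclusion\label{s5}}

We have found all rigid strings in $\mathbb{R}\times\CP^3$ with $|v|\ne1$ whose radii converge at one end. Giant magnons and spiky strings with three divergent angular momenta exist. They necessarily have divergent windings as well, and on a circular string that spans $\CP^3$ they consist of one soliton. Their dispersion relation is (\ref{DR}), which takes the closed form (\ref{mixed}) in the most symmetric case.

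Several questions remain open. As with the usual giant magnon, these strings are infinitely long, and we have not constructed closed strings that approximate them. We have not examined their stability, which depends on that of the circular string. The dual operators are also unknown, and (\ref{DR}) gives the energies that they should reproduce at strong coupling.

\end{document}
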